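\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uS}{\underline{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
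\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Fully symplectic compatible systems]{Monodromy of fully symplectic compatible systems of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $\{\rho_\lambda\}_\lambda$ a $2n$-dimensional strictly compatible system of $F$ with distinct Hodge-Tate numbers, one member of which is fully symplectic. When $2n=4$, we prove the following with no further hypothesis.
\begin{enumerate}[(i)]
\item The similitude character is totally odd and the system is potentially automorphic.
\item The representation $\rho_\lambda$ is fully symplectic for almost all $\lambda$, and for all $\lambda$ if $F=\Q$.
\item The residual image contains a conjugate of $\Sp_4(\F_\ell)$ for almost all $\lambda$.
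\end{enumerate}
This removes both the oddness hypothesis and the hypothesis $F=\Q$ from a theorem of Hui. In every even dimension, we show that a totally odd similitude character implies potential automorphy, and big residual image above a density one set of primes.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}\label{mr}
Let $F$ be a totally real field, $E$ a number field, and
$$\{\rho_\lambda:\Gal_F\to\GL_{2n}(\overline E_\lambda)\}_\lambda$$
a strictly compatible system. We call it \emph{regular} if its $\tau$-Hodge-Tate numbers are distinct for every $\tau$. Write $\ell$ for the residue characteristic of $\lambda$, $\bar\rho_\lambda$ for the semisimplified reduction, $\bG_\lambda$ for the Zariski closure of the image of $\rho_\lambda$, and $\bG_\lambda^{\der}$ for the derived group of $\bG_\lambda^\circ$. We say that $\rho_\lambda$
\begin{itemize}
\item is \emph{fully symplectic} if $\bG_\lambda^{\der}=\Sp_{2n}$;
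\item has \emph{big residual image} if $\bar\rho_\lambda(\Gal_F)$ contains a conjugate of $\Sp_{2n}(\F_\ell)$.
\end{itemize}
A fully symplectic $\rho_\lambda$ has a similitude character $\mu_\lambda$, which is \emph{totally odd} if it sends every complex conjugation to $-1$.

The Mumford-Tate conjecture and Larsen's conjecture \cite{Lar95} suggest that one fully symplectic member forces all members to be fully symplectic, and almost all (i.e., all but finitely many) to have big residual image. For a regular system with $F=\Q$, $2n=4$, and $\rho_{\lambda_0}$ fully symplectic, Hui proved \cite[Theorem 1.2]{Hu23a} that
\begin{enumerate}[(I)]
\item almost all members are fully symplectic, and
\item if $\mu_{\lambda_0}$ is odd, the system is potentially automorphic and almost all members have big residual image.
\end{enumerate}
His proof of (II) rests on Serre's modularity conjecture, which confines it to $\Q$. Our first result treats all totally real fields and all even dimensions.

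\begin{thm}\label{mt1}
Let $F$ be totally real, $n\geq2$, and $\{\rho_\lambda\}_\lambda$ a regular $2n$-dimensional strictly compatible system of $F$ with $\rho_{\lambda_0}$ fully symplectic for some $\lambda_0$. If $n\geq3$, assume that $\mu_{\lambda_0}$ is totally odd.
\begin{enumerate}[(i)]
\item The character $\mu_{\lambda_0}$ is totally odd (also when $n=2$), and the system becomes automorphic over a finite totally real extension of $F$.
\item For all $\lambda$ above a Dirichlet density one set of rational primes, $\rho_\lambda$ is fully symplectic and has big residual image.
\item If $F=\Q$ and $n\leq3$, then $\rho_\lambda$ is fully symplectic for all $\lambda$.\footnote{For $\lambda\mid2$ this uses the preprint \cite{OAI26}. The same applies to the last assertion of Theorem \ref{mt2}(ii), and to nothing else in this article.}
\end{enumerate}
\end{thm}

In dimension four we can replace density one by almost all. This is our main result.

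\begin{thm}\label{mt2}
Let $F$ be totally real and $\{\rho_\lambda\}_\lambda$ a regular four dimensional strictly compatible system of $F$ with $\rho_{\lambda_0}$ fully symplectic for some $\lambda_0$.
\begin{enumerate}[(i)]
\item The character $\mu_{\lambda_0}$ is totally odd and the system is potentially automorphic.
\item Almost all $\rho_\lambda$ are fully symplectic. If $F=\Q$, all of them are.
\item For almost all $\lambda$, the group $\bar\rho_\lambda(\Gal_F)$ contains a conjugate of $\Sp_4(\F_\ell)$.
\end{enumerate}
\end{thm}

For rational coefficients this gives the maximality predicted by Larsen. Let $\Gamma_\ell^{\mathrm{sc}}$ be the preimage in $\Sp_4(\Q_\ell)$ of the image of $\Gal_F$ in $\mathrm{PGSp}_4(\Q_\ell)$.

\begin{cor}\label{mc}
Let $\{\rho_\ell:\Gal_F\to\GL_4(\Q_\ell)\}_\ell$ be a regular strictly compatible system of a totally real field with one fully symplectic member. Then $\Gamma_\ell^{\mathrm{sc}}$ is a hyperspecial maximal compact subgroup of $\Sp_4(\Q_\ell)$ for all $\ell\gg0$.
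\end{cor}

\subsection{Remarks and comparisons of techniques}
\subsubsection{Oddness and potential automorphy}
Patrikis and Taylor \cite{PT15} prove potential automorphy for regular systems that are pure and whose members are all odd and essentially self-dual. Feng and Whitmore \cite{FW25} prove density one irreducibility, in many dimensions, for systems already known to be automorphic. Theorem \ref{mt1} assumes neither purity nor automorphy, and the hypothesis concerns one member only. The difficulty is that all members at large primes might be orthogonal. We exclude this using square classes attached to Frobenius polynomials, in the spirit of Larsen and Pink \cite{LP92}.

Oddness is then obtained by adapting Calegari's argument for $\GL_2$ \cite{Ca11}, with the five dimensional representation of $\GSp_4$ in place of the symmetric square. Without regularity, geometric $\GSp_4$-valued representations with big image can be totally even \cite{Mu26}.

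\subsubsection{Residual images}
In dimension four, the results for almost all $\lambda$ in \cite{DZ20}, \cite{We22}, and \cite{Hu23a} are over $\Q$ and use the modularity of two dimensional constituents. So do Theorem \ref{mt1}(iii) and Shavali's work on the monodromy of automorphic systems of $\GL_4$ over $\Q$ \cite{Sha26}.

The proof of Theorem \ref{mt2}(iii) uses no such modularity. If $\bar\rho_\lambda$ is reducible, the associated five dimensional representation has constituents $1$ and $P$ modulo $\lambda$. It occurs in a unitary Shimura variety, where Poincar\'e duality provides a lattice with \emph{split} reduction. This lattice deforms with arbitrary tame ramification at Taylor-Wiles primes. Ribet's method \cite{Ri76} then yields a nonzero Selmer class for $P$, and the splitting forces this class to survive the deformation to first order. We choose the primes, in pairs whose Frobenius elements differ by a commutator, so that no class survives. The use of auxiliary ramification to remove Selmer classes is modelled on Mazur and Rubin \cite{MR18}.

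\subsubsection{What is not proved}
One expects every member to be fully symplectic, and almost all to have big residual image, for all $F$ and $n$ and with no oddness hypothesis. We do not reach every $\lambda$ when $F\neq\Q$. For $n\geq3$ we keep the oddness hypothesis and obtain big residual image only in density one.

\subsection{Structure of the article}
Section 2 states the results quoted from the literature and draws some group theoretic consequences. Section 3 contains the proofs of the statements in $\mathsection\ref{mr}$.

\section{Preliminaries}
\subsection{Compatible systems}
Strict compatibility is understood as in \cite[Definition 2.1]{Hu23a}. Thus the members are semisimple, de Rham, and crystalline for almost all $\lambda$, and their Hodge-Tate numbers and Frobenius semisimple Weil-Deligne representations away from $\ell$ do not depend on $\lambda$. We enlarge $E$ freely. For a regular system we may then assume $\rho_\lambda(\Gal_F)\subset\GL_{2n}(E_\lambda)$ \cite[Lemma 5.3.1]{BLGGT14}. The \emph{formal bi-character} of a reductive subgroup of $\GL_m$ is the conjugacy class of the pair formed by a maximal torus and the maximal torus of the derived group inside it.

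\begin{thm}[Serre, see \cite{LP92}; Hui {\cite[Theorem 3.19]{Hu13}}]\label{indep}
In a semisimple $E$-rational compatible system of a number field, the preimage of $\bG_\lambda^\circ$ in the Galois group and the formal bi-character of $\bG_\lambda$ do not depend on $\lambda$.
\end{thm}

From now on $\{\rho_\lambda\}_\lambda$ is regular of dimension $2n\geq4$ and $\rho_{\lambda_0}$ is fully symplectic. The character $\mu_{\lambda_0}$ is Hodge-Tate, so it is a power of the cyclotomic character times a character of finite order. It therefore lies in a system $\{\mu_\lambda\}_\lambda$, with signs independent of $\lambda$, and $\rho_\lambda\cong\rho_\lambda^\vee\otimes\mu_\lambda$ for all $\lambda$. A cyclotomic twist does not affect our assertions, so we assume that $\mu_{\lambda_0}$ has infinite order. Then $\bG_{\lambda_0}=\GSp_{2n}$, and every $\bG_\lambda$ is connected.

\begin{prop}\label{groups}
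Let $\bH\subset\GL(V)$ be a connected reductive group over an algebraically closed field of characteristic $\neq2$, acting semisimply, with the formal bi-character of $\GSp_{2n}$. Then $V=\bigoplus V_j$, where the $V_j$ are distinct self-dual irreducible representations of $\bH^{\der}$, and $\bH^{\der}=\prod\bH_j$ with $\bH_j=\Sp(V_j)$ or $\SO(V_j)$.
\end{prop}

\begin{proof}
The weights of $\bH^{\der}$ are $\pm e_1,\dots,\pm e_n$ with the $e_i$ linearly independent. The weights of an irreducible summand add up to zero, so they are stable under negation and the summand is self-dual. Thus $\bH^{\der}$ has maximal rank in a product of groups $\Sp(V_j)$ and $\SO(V_j)$. It is irreducible on each $V_j$, so it is the whole product by the Borel-de Siebenthal classification.
\end{proof}

Accordingly, each constituent of $\rho_\lambda$ is either symplectic or orthogonal, with similitude character $\mu_\lambda$.

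\begin{prop}\label{nosub}
No proper constituent $\sigma$ of any $\rho_\lambda$ belongs to a regular compatible system.
\end{prop}

\begin{proof}
This is the rank argument of \cite[$\mathsection3.2$]{Hu23a}. Suppose that $\sigma$ lies in $\{\sigma_{\lambda'}\}_{\lambda'}$. The system $\{\rho_{\lambda'}\oplus\sigma_{\lambda'}\}_{\lambda'}$ has semisimple rank $n$ at $\lambda$. The monodromy of $\sigma_{\lambda_0}$ has positive semisimple rank by Theorem \ref{indep}, and it has no factor of type $C_n$ because $\dim\sigma<2n$. By Goursat's lemma the semisimple rank of the sum at $\lambda_0$ exceeds $n$, contrary to Theorem \ref{indep}.
\end{proof}

\subsection{Automorphy of Galois representations}
Here \emph{automorphic} means attached to a regular algebraic, polarized, cuspidal automorphic representation of a general linear group.

\begin{thm}\label{auto}
Let $F$ be totally real and $\sigma:\Gal_F\to\GL_m(\overline\Q_\ell)$ a finitely ramified de Rham representation with distinct $\tau$-Hodge-Tate numbers for all $\tau$.
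\begin{enumerate}[(a)]
\item \cite[Theorem C, Lemma 1.4.3]{BLGGT14} Suppose that $\ell\geq2(m+1)$ is unramified in $F$, that $\sigma$ is crystalline with Hodge-Tate numbers in an interval of length $\ell-2$, and that $\bar\sigma|_{\Gal_{F(\zeta_\ell)}}$ is irreducible. Suppose that $\sigma$ is symplectic with totally odd similitude character, or orthogonal with totally even similitude character. Then $\sigma$ is automorphic over a finite totally real extension and lies in a compatible system of $F$.
\item \cite[Proposition 5.3.2]{BLGGT14} For all $\lambda$ above a density one set of primes, every irreducible constituent of $\rho_\lambda$ is residually irreducible on $\Gal_{F(\zeta_\ell)}$.
\item \cite[Proposition 2.12]{Hu23a} For almost all $\lambda$, every two dimensional constituent of $\rho_\lambda$ whose monodromy contains $\SL_2$ lies in a compatible system of $F$.
\item \cite{BC11}, \cite[Theorem 2.1.1]{BLGGT14} If $\sigma$ is automorphic and its polarizing character $\mu$ is totally odd, then $\sigma$ is symplectic with similitude character $\mu$.
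\item \cite{Ta12} If $\sigma$ is automorphic and irreducible and $m$ is odd, then every complex conjugation has trace $\pm1$.
\item If $F=\Q$, $m=2$, and $\sigma$ is odd and irreducible, then $\sigma$ is modular up to twist. For odd $\ell$ this is due to many authors and was completed in \cite{Pa22,Zh25}. For $\ell=2$ it is \cite{OAI26}.
\end{enumerate}
\end{thm}

\subsection{Big Galois images}
We use Hui's algebraic envelopes in the following form.

\begin{thm}[{\cite{Hu23b}; see \cite[Theorem 2.10, Proposition 2.11, $\mathsection3.2$]{Hu23a}}]\label{env}
There is a finite Galois extension $L/F$ such that, for almost all $\lambda$, the group $\bar\rho_\lambda(\Gal_L)$ lies in a connected reductive $\uG_\lambda\subset\GL_{2n,\overline\F_\ell}$ that acts semisimply and has the formal bi-character of $\bG_\lambda$. Moreover, there are a simply connected semisimple $\F_\ell$-group $\uS$ and a surjection $\uS_{\overline\F_\ell}\to\uG_\lambda^{\der}$, with rank and weights bounded independently of $\lambda$, such that $\bar\rho_\lambda(\Gal_L)$ contains the image $\Sigma$ of $\uS(\F_\ell)$.
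\end{thm}

For $\ell\gg0$ the group $\Sigma$ is perfect and generated by elements of order $\ell$. By Steinberg's restriction theorem \cite[$\mathsection13$]{St68}, distinct irreducible representations of $\uG_\lambda^{\der}$ of bounded highest weight remain irreducible and distinct on $\Sigma$.

\begin{prop}\label{res}
For almost all $\lambda$ such that $\rho_\lambda$ is symplectic with similitude character $\mu_\lambda$, the irreducible constituents $W_j$ of $\bar\rho_\lambda$ are symplectic with similitude character $\bar\mu_\lambda$, and $\uG_\lambda^{\der}=\prod\Sp(W_j)$. If $\bar\rho_\lambda$ is irreducible, then $\Sigma$ contains a conjugate of $\Sp_{2n}(\F_\ell)$.
\end{prop}

\begin{proof}
Let $W_j$ be the summands given by Proposition \ref{groups} for $\uG_\lambda$. They are distinct irreducible representations of $\Gal_L$, so $\Gal(L/F)$ permutes them. Suppose that some element of $\Gal(L/F)$ does so nontrivially for infinitely many $\lambda$, and let $v$ be a good place with this Frobenius. Then $\Frob_v^{n!}$ has a repeated eigenvalue modulo infinitely many $\lambda$, hence in characteristic zero. Since $\bG_{\lambda_0}=\GSp_{2n}$, such $v$ have density zero, which contradicts the Chebotarev theorem. So the $W_j$ are $\Gal_F$-stable for almost all $\lambda$.

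For odd $\ell$, the semisimplified reduction of a symplectic representation is symplectic. Its form is non-degenerate on each $W_j$, since these are distinct and self-dual under $\Sigma$. Hence no factor $\SO(W_j)$ occurs. If there is one summand, it comes from a factor $\mathrm{Res}_{\F_q/\F_\ell}\Sp_{2n}$ of $\uS$, and $\Sigma$ is conjugate to $\Sp_{2n}(\F_q)$.
\end{proof}

\subsection{Unitary Shimura varieties}\label{shim}
Let $F\neq\Q$ be totally real, $K_0$ imaginary quadratic, and $K=FK_0$, with complex conjugation $c$. Let $\Pi$ be a regular algebraic cuspidal representation of $\GL_5(\A_K)$ with trivial central character and $\Pi\cong\Pi^\vee\cong\Pi^c$. Assume that
\begin{itemize}
\item the places of $F$ above a prime ramified in $K/\Q$ all split in $K$;
\item $\Pi$ has Iwahori fixed vectors everywhere, and ramifies only above primes split in $K_0$.
\end{itemize}
Let $\{r_\lambda\}_\lambda$ be the system attached to $\Pi$, twisted to have weight zero. It is pure \cite{Sh11}. Let $G/\Q$ be the unitary similitude group in five variables of \cite{Sh11}, quasi-split at finite places, of signature $(1,4)$ at one real place and definite at the others. Its Shimura varieties $X_U$, for $U$ neat, are smooth projective of dimension four over $K$. Cohomology below is geometric.

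\begin{thm}\label{geom}
There are a self-dual automorphic local system $\cV$ on the tower $X_U$, and a self-dual irreducible representation $\pi$ of $G(\A_f)$ with trivial central character and base change $\Pi$, with the following properties.
\begin{enumerate}[(a)]
\item \cite[$\mathsection6$]{Sh11}, \cite[$\mathsection5$]{La11}, \cite[Theorem 1.7.1]{KMSW} The multiplicity space of $\pi$ in $H^*(X,\cV)$ lies in degree four and has dimension five.\footnote{The dimension comes from multiplicity one for the unitary group $G_1\subset G$ and the cuspidal parameter $\Pi$. This passes to $G$: if $g$ has similitude $\nu$, so does the scalar $\det(g)\nu^{-2}$, whence $G=G_1Z(G)$ on rational and adelic points.} Its Galois constituents are constituents of $r_\lambda(-2)$.
\item \cite{Sh14}, \cite[Theorem 2.1.1]{BLGGT14} To any $\pi'$ in $H^*(X,\cV)$ that is unramified at $\ell$ is attached a semisimple $r':\Gal_K\to\GL_5(\overline\Q_\ell)$ with $(r')^c\cong(r')^\vee$. It is crystalline with the Hodge-Tate numbers of $r_\lambda$. Away from $\ell$ it is unramified wherever $G$ and $\pi'$ are, and it corresponds to $\pi'$ up to semisimplification above primes split in $K_0$.
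\item \cite{We00} In (b) there is a character $\eta$ of $\Gal_K$, whose Frobenius values are eigenvalues of central Hecke operators on $\pi'$, such that for almost all $w$ above primes split completely in $K$, the characteristic polynomial of $\Frob_w$ on $r'\otimes\eta(-2)$ annihilates $\Frob_w$ on the multiplicity space of $\pi'$.
\item \cite{TY07}, \cite[$\mathsection4$]{BLGGT12} Let $\Pi_w$ be ramified and let $U$ have Iwahori level at the prime below $w$. Then $X_U$, and the Kuga-Sato variety from which $\cV$ is cut out, have Hecke equivariant strictly semistable projective models at $w$. If $Y$ is a closed stratum of the special fiber of $X_U$, the spherical Hecke eigensystem of $\pi$ occurs in $H^j(Y,\cV)$ only if $j=\dim Y$.
\end{enumerate}
\end{thm}

\section{Proofs of the results}
\subsection{Proof of Theorem \ref{mt1}}
Let $\cL$ be the density one set of Theorem \ref{auto}(b). We remove finitely many primes from it so that Theorem \ref{auto}(c), Proposition \ref{res}, and the local conditions of Theorem \ref{auto}(a) apply to the representations considered below.\\

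\textbf{(i).} The proof has three steps.\\

(i-1). \emph{For $\lambda$ above $\cL$, either $\rho_\lambda$ is fully symplectic or all its constituents are orthogonal.} Indeed, a proper symplectic constituent would lie in a compatible system, by Theorem \ref{auto}(c) if $n=2$ and by Theorem \ref{auto}(a) if $n\geq3$. Proposition \ref{nosub} forbids this.\\

(i-2). \emph{Some $\rho_{\lambda_1}$ with $\lambda_1$ above $\cL$ is fully symplectic.} Suppose not. Apply Theorem \ref{indep} to the $\Q$-rational system $\{\bigoplus_{\lambda|\ell}\rho_\lambda\}_\ell$. It gives a finite extension $F_1/F$ such that the Zariski closure $Z_\lambda$ of $\rho_\lambda(\Gal_{F_1})$ in $\mathrm{Res}_{E_\lambda/\Q_\ell}\GL_{2n}$ is connected for every $\lambda$.

Let $c_1,\dots,c_n$ be the first $n$ elementary symmetric functions of $\alpha_1,\mu/\alpha_1,\dots,\alpha_n,\mu/\alpha_n$. Give $c_i$ degree $i$ and $\mu$ degree $2$. The degree zero part $\mathcal A$ of $\Q[c_1,\dots,c_n,\mu^{\pm1}]$ is the ring of class functions of $\mathrm{PGSp}_{2n}$. It contains
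$$d=\frac{c_1^{2n}}{\mu^{2n}}\prod_{i=1}^n(\alpha_i-\mu/\alpha_i)^2.$$
Through $(\rho_\lambda,\mu_\lambda)$, elements of $\mathcal A$ define continuous functions on $\Gal_{F_1}$, whose Frobenius values lie in $E$ and do not depend on $\lambda$. Let $E_0\subset E$ be the smallest subfield containing these values at almost all places of $F_1$. By the Chebotarev theorem, its closure $E_{0,\lambda}$ in $E_\lambda$ is the closed subfield generated by all values of $\mathcal A$ on $\Gal_{F_1}$.

For $\lambda$ above $\cL$, step (i-1) puts $\bG_\lambda$ inside $\mathrm{GO}_{2n}^\circ$. On this group $d=f^2$, where $f(g)$ is a constant multiple of $(c_1/\mu)^n$ times the Pfaffian of $g-\mu(g)g^{-1}$. For $\phi\in\Gal(\overline E_\lambda/E_{0,\lambda})$ we have $(\phi f-f)(\phi f+f)=0$ on $\rho_\lambda(\Gal_{F_1})$. Both factors are regular functions on the geometrically irreducible variety $Z_\lambda$, so one of them vanishes identically. Hence $f(g)f(g')\in E_{0,\lambda}$ for all $g,g'$.

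It follows that, for $v,v'$ outside a finite set, $d(\Frob_v)d(\Frob_{v'})\in E_0$ is a square at all places above a density one set of primes. It is therefore a square in $E_0$. By continuity at $\lambda_0$,
\begin{equation}\label{square}
d(g)d(g')\text{ is a square in }E_{0,\lambda_0}\text{ for all }g,g'\in\rho_{\lambda_0}(\Gal_{F_1}).
\end{equation}

By \cite[Theorem 0.2]{Pi98}, the projective image of $\rho_{\lambda_0}(\Gal_{F_1})$ is open in $\bH(M)$ for some closed subfield $M\subset E_{\lambda_0}$ and some $M$-form $\bH$ of $\mathrm{PGSp}_{2n}$. The form is inner, so $\mathcal A$ takes values in $M$ on $\bH(M)$, and $E_{0,\lambda_0}\subset M$. The simply connected cover of $\bH$ is the unitary group of a hermitian form over a quaternion $M$-algebra $B$, possibly split. So it contains $\SL_1(B)^n$. Near the identity of this subgroup, $d(g_1,\dots,g_n)$ is a nonzero square times $\prod_i(\mathrm{trd}(g_i)^2-4)$. Every quadratic extension of $M$ embeds in $B$ and is generated by norm one elements arbitrarily close to $1$. Thus $d$ takes several nonzero square classes in every neighborhood of the identity. This contradicts \eqref{square}.\\

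(i-3). \emph{Oddness and automorphy.} Let $n=2$, and write $\wedge^2\rho_{\lambda_1}\otimes\mu_{\lambda_1}^{-1}=1\oplus r_{\lambda_1}$. Then $r_{\lambda_1}$ takes values in $\SO_5$. If the $\tau$-Hodge-Tate numbers of $\rho_{\lambda_1}$ are $w\pm a,w\pm b$ with $a>b>0$, those of $r_{\lambda_1}$ are $0,\pm a\pm b$, which are distinct. By Proposition \ref{res}, the perfect group $\Sigma$ acts irreducibly through $\bar r_{\lambda_1}$. So $r_{\lambda_1}$ is potentially automorphic by Theorem \ref{auto}(a), and $\tr r_{\lambda_1}(c)=\pm1$ for each complex conjugation $c$ by Theorem \ref{auto}(e).

If $\mu_{\lambda_1}(c)=1$, then $\rho_{\lambda_1}(c)$ is an element of $\Sp_4$ of order at most two. It is scalar or has eigenvalues $1,1,-1,-1$, and $\tr r_{\lambda_1}(c)$ is $5$ or $-3$ accordingly. Hence $\mu_{\lambda_1}$, and so $\mu_{\lambda_0}$, is totally odd.

For every $n$, Theorem \ref{auto}(a) now applies to $\rho_{\lambda_1}$. By compatibility, the whole system is automorphic over the resulting totally real field.\qed\\

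\textbf{(ii).} As $\bG_\lambda$ is connected, restriction to an open subgroup does not change it. So (i) and Theorem \ref{auto}(d) show that
\begin{equation}\label{symp}
\text{for every $\lambda$, all constituents of $\rho_\lambda$ are symplectic.}
\end{equation}
For $\lambda$ above $\cL$, step (i-1) now shows that $\rho_\lambda$ is fully symplectic. Then $\bar\rho_\lambda$ is irreducible by the choice of $\cL$, and Proposition \ref{res} gives big residual image.\qed\\

\textbf{(iii).} If $n\leq3$ and $\rho_\lambda$ is not fully symplectic, then by \eqref{symp} it has a two dimensional constituent with determinant $\mu_\lambda$. This constituent is odd, so it is modular up to twist by Theorem \ref{auto}(f). That contradicts Proposition \ref{nosub}.\qed

\subsection{Proof of Theorem \ref{mt2}}\ \\

\textbf{(i) and (ii).} Assertion (i) and the case $F=\Q$ of (ii) are in Theorem \ref{mt1}. The rest of (ii) follows from \eqref{symp}, Theorem \ref{auto}(c), and Proposition \ref{nosub}.\qed\\

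\textbf{(iii).} By \eqref{symp}, the formula $\wedge^2\rho_\lambda\otimes\mu_\lambda^{-1}=1\oplus r_\lambda$ defines a compatible system $\{r_\lambda\}_\lambda$. It is potentially automorphic by (i-3), and has monodromy $\SO_5$ for almost all $\lambda$ by (ii). It suffices to prove (iii) over a finite extension of $F$. After passing to a field of automorphy and making a solvable totally real base change, as in \cite[$\mathsection7$]{Sh11}, we may assume that $\{r_\lambda|_{\Gal_K}\}_\lambda$ is as in $\mathsection\ref{shim}$. Let $\omega$ be the quadratic character of $K/F$.

By Proposition \ref{res}, we must show that $\bar\rho_\lambda$ is irreducible for almost all $\lambda$. Suppose that $\ell$ is large and $\bar\rho_\lambda$ is reducible. Let $\cO$ be the ring of integers of a large enough finite unramified extension of $E_\lambda$, with residue field $k$. Then $\bar\rho_\lambda=W\oplus W'$ with $\det W=\det W'=\bar\mu_\lambda$, and
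$$V:=\bar r_\lambda=k\oplus P,\qquad P=W\otimes W'\otimes\bar\mu_\lambda^{-1}.$$
The module $P$ is orthogonal, and complex conjugations have trace zero on it. For $\ell\gg0$ we also have the following.
\begin{enumerate}[(A)]
\item The group $\Sigma$ lies in the image of $\Gal_{K(\zeta_{\ell^\infty})}$. It acts absolutely irreducibly on $P$ and on each summand of
$$\End P=k\oplus\ad^0W\oplus\ad^0W'\oplus(\ad^0W\otimes\ad^0W').$$
\item Some $g_0\in\Gal_{K(\zeta_{\ell^\infty})}$, with image in $\Sigma$, has five distinct eigenvalues on $V$.
\item Some $\gamma\in\Gal_K$ acts trivially on $P$ and nontrivially on $\zeta_\ell$.
\end{enumerate}
Here (A) follows from the remarks after Theorem \ref{env}. For (B), take a point of a maximal torus of $\uS$ outside the kernels of finitely many bounded characters. For (C), Dickson's classification shows that the projective images of $W$ and $W'$ have the form $\mathrm{PSL}_2(\F_q)$ or $\mathrm{PGL}_2(\F_q)$. So the image of $\Gal_K$ in $\mathrm O(P)$ has abelianization of order at most $8<[K(\zeta_\ell):K]$.

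Fix an eigenbasis of $V$ for $g_0$, and let $\ft\subset\End V$ be the diagonal matrices. We reach a contradiction in six steps:
\begin{enumerate}
\item[(iii-1)] find a lattice in cohomology with reduction $V$;
\item[(iii-2)] prove that $V$ is locally unobstructed at the bad places;
\item[(iii-3)] deform the lattice with prescribed tame ramification;
\item[(iii-4)] determine these deformations to first order;
\item[(iii-5)] find a first order deformation of $P$ to which no Selmer class lifts;
\item[(iii-6)] produce a Selmer class that lifts.\\
\end{enumerate}

(iii-1). Fix a neat level $U$ with $\pi^U\neq0$, of Iwahori type at the primes where $\Pi$ ramifies. The Betti cohomology $H^*(X_U,\cV)$ with coefficients in $E$ is a semisimple Hecke module. After enlarging $E$, choose a Hecke operator $e$ that acts as an idempotent of rank one on $\pi^U$ and as zero on all other constituents. Let $S$ be a finite set of primes outside which $K/\Q$ is unramified, $U$ is hyperspecial, and $e$ is the identity. These choices do not depend on $\lambda$.

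For almost all $\lambda$, the cohomology $H^*(X_U,\cV_\cO)$ is torsion-free and $e$ is integral. By Theorem \ref{geom}(a), $\Lambda=eH^4(X_U,\cV_\cO)(2)$ is a $\Gal_K$-stable lattice in $r_\lambda$, and $eH^*(X_U,\cV_k)(2)$ is $\Lambda\otimes k$, placed in degree four.

Since $\pi$ and $\cV$ are self-dual, there is a Hecke operator $e'$ such that the Poincar\'e pairing $\langle x,e'y\rangle$ is non-degenerate on the Betti space $eH^4$. Its discriminant is a unit at almost all $\lambda$. For these $\lambda$, the Galois module $\Lambda\otimes k$ is self-dual. Its constituents $k$ and $P$ are self-dual and distinct, and duality exchanges socle and cosocle. So the extension splits:
\begin{equation}\label{split}
\Lambda\otimes k\cong V.
\end{equation}

(iii-2). We claim that for almost all $\lambda$,
\begin{equation}\label{unob}
\Hom_{\Gal_{K_w}}(V,V(1))=0\quad\text{for all $w$ above $S$.}
\end{equation}
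If $\Pi_w$ is unramified, purity shows that no ratio of Frobenius eigenvalues equals the norm of $w$. This persists modulo almost all $\lambda$.

If $\Pi_w$ is ramified, we run the argument of \cite{TY07} modulo $\lambda$; compare \cite{It21}. By Theorem \ref{geom}(d), some spherical Hecke operator $T$ has eigenvalue $1$ on $\pi$ and is nilpotent on all $H^j(Y,\cV)$ with $j\neq\dim Y$, for one choice of $\lambda$. Traces of algebraic correspondences do not depend on $\ell$ \cite{KM74}, and the $\Z_\ell$-cohomology of a smooth projective variety is torsion-free for almost all $\ell$ \cite{Ga83}. Applied to the Kuga-Sato varieties over the $Y$, these facts show that $T$ is nilpotent on $H^j(Y,\cV_k)$, $j\neq\dim Y$, for almost all $\lambda$.

The part of the weight spectral sequence with coefficients in $k$ \cite{Sa03} on which $T$ is invertible thus lies in total degree four, and degenerates at $E_1$. So the monodromy operator $N$ induces isomorphisms $N^i:\mathrm{gr}_i\to\mathrm{gr}_{-i}$ on its abutment. The Frobenius eigenvalues on $\mathrm{gr}_i$ are reductions of Weil numbers of weight $4+i$ from a fixed finite set. For almost all $\lambda$ they are disjoint for different $i$. The grading is then determined by a Frobenius lift, and passes to the direct summand $\Lambda(-2)\otimes k\cong V(-2)$.

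An equivariant map $f:V\to V(1)$ commutes with $N$ and raises the grading by two. If $x\in\mathrm{gr}_i$, $i\geq0$, and $N^{i+1}x=0$, then $N^{i+2}f(x)=0$, so $f(x)=0$. Such $x$ generate $V$ under $N$. This proves \eqref{unob}.\\

(iii-3). From here on $\lambda$ is fixed. A \emph{datum of depth $m$} consists of the following.
\begin{itemize}
\item A finite set $Q$ of degree one places of $K$, whose residue characteristics are distinct, outside $S$, and congruent to $1$ modulo $\ell^m$.
\item For $q\in Q$, a decomposition group in which $\Frob_q$ acts on $V$ as $g_0$, and a generator $\tau_q$ of its tame inertia.
\item For $q\in Q$, a matrix $t_q\in\ft$ with entries in $\F_\ell$.
\end{itemize}
We identify $q$ with the place of $F$ below it.

\begin{prop}\label{deform}
There is $m\geq1$ with the following property. For every datum of depth $m$ there are a root of unity $\zeta\neq1$ of $\ell$-power order and a lift $R:\Gal_K\to\GL_5(\cO[\zeta])$ of $V$ such that, with $\varpi=\zeta-1$:
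\begin{enumerate}[(a)]
\item $R\otimes\overline\Q_\ell$ is irreducible and conjugate self-dual;
\item $R$ is crystalline with the Hodge-Tate numbers of $r_\lambda$, and is unramified outside $S$, $\ell$, and $Q\cup Q^c$;
\item $R(\tau_q)\equiv1+\varpi t_q\pmod{\varpi^2}$ for $q\in Q$.
\end{enumerate}
\end{prop}

\begin{proof}
As $r_\lambda|_{\Gal_K}$ is absolutely irreducible, there are $g_1,\dots,g_{25}\in\Gal_K$ with
$$D_0:=\det(\tr r_\lambda(g_ig_j))\neq0.$$
Choose $m$ with $\ell^m\nmid D_0$ and put $\Delta=\Z/\ell^m$. Let $U_0\subset U$ be obtained by imposing Iwahori level on the factors $\GL_5(K_q)$. Lift the entries $t_{q,i}$ to $\Z$. Define $U_0\to\Delta$ by sending an element with diagonal entries $u_{q,i}$ to $\sum t_{q,i}\log_q u_{q,i}$, where the discrete logarithm $\log_q$ is normalized by $\tau_q$ through class field theory.

An $\cO[\Delta]$-module $M$ of finite length now defines a local system on $X_{U_0}$. The operator $e$ and the usual operators $U_{q,1},\dots,U_{q,5}$ act on $H^i(X_{U_0},\cV_\cO\otimes M)(2)$ and commute. Let $\mathcal H^i(M)$ be the summand on which $e$ is invertible and the $U_{q,j}$ have the residual eigenvalues given by the ordered eigenvalues of $g_0$.

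Since $q$ has norm $1$ in $k$ and $\ell>5$, the Iwahori-Hecke algebra at $q$ over $k$ is $k[\Z^5\rtimes S_5]$, and the cohomology at maximal level is the space of $S_5$-invariants (see \cite[$\mathsection5$]{KT17}). The chosen character of $\Z^5$ has trivial stabilizer in $S_5$. Averaging over $S_5^Q$ and using \eqref{split}, we find that $\mathcal H^*(k)$ is $V$, placed in degree four. This identification respects the Galois action and the spherical Hecke operators. By d\'evissage $\mathcal H^i=0$ for $i\neq4$, and $\mathcal H^4$ is exact. Hence $\mathcal H=\varprojlim_j\mathcal H^4(\cO[\Delta]/\ell^j)$ is free of rank five over $\cO[\Delta]$, and its formation commutes with base change.

For a character $\chi$ of $\Delta$, let $R_\chi$ be the specialization of $\mathcal H$ at $\chi$. It lifts $V$. For trivial $\chi$, the space $R_\chi[1/\ell]$ contains the old forms coming from $\pi$, so it is $r_\lambda$. Thus $\widetilde D=\det(\tr(g_ig_j\,|\,\mathcal H))\in\cO[\Delta]$ has augmentation $D_0$. If $\chi(\widetilde D)=0$ for all $\chi\neq1$, then $\widetilde D$ is a multiple of the norm element and $\ell^m\mid D_0$. So $R_\chi$ is absolutely irreducible for some $\chi\neq1$. Fix such a $\chi$ and put $\zeta=\chi(1)$.

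The Hecke operators commuting with $e$ act on $R_\chi$ by scalars, and $R_\chi(-2)$ embeds in the multiplicity space of some $\pi'$. Let $r',\eta$ be as in Theorem \ref{geom}(b),(c). By the Chebotarev theorem, the characteristic polynomial of $(r'\otimes\eta)(g)$ annihilates $R_\chi(g)$ for all $g$.

The identity component of the monodromy of $R_\chi$ is irreducible. Otherwise, $5$ being prime, $R_\chi$ would be monomial or projectively finite. Its image would then have an abelian subgroup of bounded index by Jordan's theorem, contrary to (A) for $\ell\gg0$. So the monodromy is $\SL_5$, $\SO_5$, or $\mathrm{PGL}_2$ times a group of scalars. Therefore $R_\chi(g)$ has distinct eigenvalues for a dense set of $g$, and $R_\chi\cong r'\otimes\eta$ over $\overline\Q_\ell$.

The values of $\eta$ lie in $\cO[\zeta]$ and are congruent to $1$ modulo $\varpi$, since $\pi$ has trivial central character. So $R=R_\chi\otimes\eta^{-1}$ lifts $V$ and satisfies (a) and (b). Finally, $\pi'_q$ is a subquotient of the principal series whose characters have the prescribed residual values on a uniformizer and restrict to $\zeta^{t_{q,i}\log_q}$ on the units. These residual values are distinct and $q$ has norm $1$ in $k$. Hence the lattice $R|_{\Gal_{K_q}}$ is the direct sum of the corresponding characters. This gives (c), after replacing $\log_q$ by $-\log_q$ if the normalization requires it.
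\end{proof}

(iii-4). Let $\mathcal T$ be the set of places of $F$ above $S\cup\{\ell,\infty\}$, and $G_{\mathcal T}$ the Galois group of the maximal extension of $F$ unramified outside $\mathcal T$. Consider the self-dual $G_{\mathcal T}$-modules
$$P_0=P,\quad P_1=P\otimes\omega,\quad \fa=\mathfrak{so}(P),\quad \fl=\omega\oplus\fa\oplus(\mathrm{Sym}^2P\otimes\omega).$$
Over $K$ we identify $\fl$ with the block diagonal algebra $k\oplus\End P\subset\End V$. For $M$ one of these modules, put $M^*=M^\vee(1)$. Let $H^1_f(M)\subset H^1(G_{\mathcal T},M)$ be defined by the Fontaine-Laffaille condition above $\ell$ and no condition above $S$. Its dual Selmer group $H^1_f(M^*)$ is defined by the Fontaine-Laffaille condition above $\ell$ \cite{Ni93} and local triviality above $S$. We have
\begin{equation}\label{balance}
\dim H^1_f(M)=\dim H^1_f(M^*)\qquad\text{for }M=P_0,P_1,\fl.
\end{equation}
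Indeed, in the Greenberg-Wiles formula the global invariants vanish, and the places above $S$ contribute zero by \eqref{unob}. The Fontaine-Laffaille weights of $P$ at each $\tau$ are distinct, nonzero, and symmetric. So each $\tau$ contributes the number of negative weights, which is $2$ for $P_i$ and $6$ for $\fl$. Each real place contributes $-\dim M^{c}$, which is $-2$ for $P_i$ and $-(0+2+4)$ for $\fl$.

Given $R$ as in Proposition \ref{deform}, lift the eigenbasis of $g_0$ to an eigenbasis of $R(g_0)$. In blocks of sizes $1$ and $4$, write
\begin{equation}\label{blocks}
R=\begin{pmatrix}a&b'\\ b&D\end{pmatrix},\qquad b\equiv b'\equiv0\pmod\varpi.
\end{equation}
Then $a$ and $D$ are representations over $\cO[\zeta]/\varpi^2=k[\varepsilon]$, where $\varepsilon$ is the image of $\varpi$. They define a class $\delta_R\in H^1(K,\fl)$. This class is determined by $\tr R$ \cite[Proposition 1.5.1]{BC09}. So $R^c\cong R^\vee$ says that it is invariant under $\Gal(K/F)$, for the action on $\fl$ given above. It therefore descends to a class $\delta_R\in H^1(G_{\mathcal T\cup Q},\fl)$, with $\delta_R(\tau_q)=t_q$.

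Since $R$ is irreducible, the entries of $b$ generate an ideal $(\varpi^j)$ with $1\leq j<\infty$. Conjugating $R$ by a diagonal matrix gives another lattice, whose reduction modulo $\varpi^2$ is
\begin{equation}\label{ribet}
\begin{pmatrix}a&0\\ \varpi^{-j}b&D\end{pmatrix}.
\end{equation}
This is a Fontaine-Laffaille representation above $\ell$. Hence so are $a$ and $D$, and $\delta_R$ satisfies the Fontaine-Laffaille condition.

\begin{prop}\label{vanish}
We have $H^1_f(\fl)=0$.
\end{prop}

\begin{proof}
By \eqref{balance} it suffices to show that a cocycle $\kappa$ with class in $H^1_f(\fl^*)$ is a coboundary. Let $\Gamma_m$ be the subgroup of $\Gal_{K(\zeta_{\ell^m})}$ acting trivially on $P$. Take $u\in\Gamma_m$ and $t\in\ft$ with entries in $\F_\ell$. By the Chebotarev theorem there is a datum with $Q=\{q\}$, $t_q=t$, and $\kappa(\Frob_q)=\kappa(g_0u)$. The local invariants of $\delta_R\cup\kappa$ vanish away from $q$, hence also at $q$. Thus $\langle t,\kappa(g_0u)\rangle=0$. Comparing with $u=1$, we see that $\kappa(\Gamma_m)$ is orthogonal to $\ft$.

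The span of $\kappa(\Gamma_m)$ is a submodule of $\fl^*\cong\fl(1)$. By (A), every nonzero submodule contains a nonzero vector fixed by $g_0$. Such a vector lies in $\ft$, where the trace form is non-degenerate. So $\kappa(\Gamma_m)=0$. Finally $H^1(\Gal_F/\Gamma_m,\fl^*)=0$, because $\gamma$ is central in this group and acts on $\fl^*$ by a scalar other than $1$.
\end{proof}

(iii-5). For a cocycle $\delta$ with values in $\fa$, let $P_{i,\delta}$ be $P_i\otimes k[\varepsilon]$, with $g$ acting by $(1+\varepsilon\delta(g))g$.

\begin{prop}\label{kill}
There are a datum of depth $m$ and a class $\delta\in H^1(G_{\mathcal T\cup Q},\fa)$, locally trivial on $\mathcal T$ and with $\delta(\tau_q)=t_q$, such that the following holds for $i=0,1$. Every class in $H^1(G_{\mathcal T\cup Q},P_{i,\delta})$ that is Fontaine-Laffaille above $\ell$ has zero image in $H^1(G_{\mathcal T\cup Q},P_i)$.
\end{prop}

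\begin{proof}
Let $X_i$ and $Y_i$ be spaces of cocycles mapping isomorphically onto $H^1_f(P_i)$ and $H^1_f(P_i^*)$. Let $h\in\fa\cap\ft$ act by $1$ on two eigenlines of $P$ and by $-1$ on the two dual lines. Let $\Gamma$ be the subgroup of $\Gal_{K(\zeta_\ell)}$ acting trivially on $P$, and $\Gamma'\subset\Gamma$ the common kernel of $X_0$ and $X_1$. Fix a basis of $k(1)$. For $u\in\Gamma$ and $u'\in\Gamma'$, define a bilinear form on each $X_i\times Y_i$ by
$$B_{u,u'}(x,y)=\langle hx(u),y(u')\rangle.$$

\emph{A non-degenerate combination.} Let $x\in X_i$ and $y\in Y_i$ be nonzero. We have $H^1(\Gal_F/\Gamma,P_i)=0$ by \cite[Theorem A]{Gu99}, and $H^1(\Gal_F/\Gamma,P_i^*)=0$ by (C). So $x(\Gamma)$ and $y(\Gamma)$ are nonzero. The element $\gamma$ acts trivially on $\Gamma/\Gamma'$ and by a nontrivial scalar on $y(\Gamma)$, so $y(\Gamma')\neq0$. By irreducibility, $x(\Gamma)$ spans $P_i$ and $y(\Gamma')$ spans $P_i^*$. Hence $B_{u,u'}(x,y)\neq0$ for some $u,u'$.

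Suppose that an $\F_\ell$-linear combination $B$ of these forms is degenerate on $X_i\times Y_i$. By \eqref{balance} we can take $x$ and $y$ as above in its left and right kernels. Regard all forms as block forms on $(X_0\oplus X_1)\times(Y_0\oplus Y_1)$, and border a maximal nonzero minor of $B$ by $x$ and $y$. The resulting minor of $B+sB_{u,u'}$ is a polynomial in $s$ with nonzero linear term. Its degree is at most $\operatorname{rank}B_{u,u'}\leq8$. So some $s\in\F_\ell$ increases the rank. By induction there is a combination
$$B=\sum_j s_jB_{u_j,u_j'},\qquad s_j\in\F_\ell,$$
that is non-degenerate on both $X_0\times Y_0$ and $X_1\times Y_1$.

\emph{The datum.} Define $P_i\otimes P_i^*\to\fa^*$ by $\langle A,p\cdot p'\rangle=\langle Ap,p'\rangle$. For $x\in X_i$ and $y\in Y_i$, the class of $x\cup y$ in $H^2(G_{\mathcal T},\fa^*)$ is locally trivial. Indeed, its pairing with $A\in H^0(F_v,\fa)$ is $\inv_v(Ax\cup y)$, and $Ax$ and $y$ satisfy dual local conditions. Since $H^1_f(\fa)=0$ by Proposition \ref{vanish}, Poitou-Tate duality gives a continuous cochain $z=z_{x,y}$ on $G_{\mathcal T}$ with
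$$dz=x\cup y.$$
We choose it bilinearly in $x$ and $y$.

Put $\nu_j=u_j'u_j(u_j')^{-1}u_j^{-1}$. Every cocycle with values in $P_i$, $P_i^*$, or $\fa^*$ vanishes on $\nu_j$. On $\Gamma$ we have $z(gg')=z(g)+z(g')-x(g)\cdot y(g')$. As $x(u'_j)=0$, this gives $z(\nu_j)=x(u_j)\cdot y(u_j')$. Since $g_0$ fixes $h$ and $\zeta_\ell$, we obtain
\begin{equation}\label{comm}
\langle h,z(g_0\nu_j)-z(g_0)\rangle=\langle h,z(\nu_j)\rangle=B_{u_j,u_j'}(x,y).
\end{equation}

Choose a finite Galois extension of $F$, containing $K(\zeta_{\ell^m})$, through which $P$, all the $x,y,z$, and all cocycles $G_{\mathcal T}\to\fa^*$ factor. Let $Q$ consist of places $q_j$ and $q_j'$ whose Frobenius elements in this extension are $g_0$ and $g_0\nu_j$. Set $t_{q_j}=s_jh$ and $t_{q_j'}=-s_jh$. Normalize $\tau_q$ so that
$$\inv_q(\alpha\cup\beta)=\langle\alpha(\tau_q),\beta(\Frob_q)\rangle$$
for local cocycles $\alpha$ in $\fa$ and unramified local cocycles $\beta$ in $\fa^*$. Every cocycle $\kappa:G_{\mathcal T}\to\fa^*$ satisfies $\kappa(g_0\nu_j)=\kappa(g_0)$, so $\sum_q\langle t_q,\kappa(\Frob_q)\rangle=0$. By Poitou-Tate duality there is $\delta\in H^1(G_{\mathcal T\cup Q},\fa)$, locally trivial on $\mathcal T$, with $\delta(\tau_q)=t_q$.

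\emph{The obstruction.} Let $x+\varepsilon x'$ be a cocycle in $P_{i,\delta}$ as in the statement, so that $dx'=-\delta\cup x$. The element $g_0$ has no eigenvalue $1$ on $P_i$, so $H^*(F_q,P_i)=0$ for $q\in Q$. Thus $x$ is unramified at $Q$, and after adding a coboundary we may assume $x\in X_i$. For $y\in Y_i$, the cochain
$$\theta=x'\cup y-\delta\cup z$$
is a $2$-cocycle of $G_{\mathcal T\cup Q}$ with values in $k(1)$. We compute its local invariants.

At $v\in\mathcal T$, write $\delta=dA$ with $A\in\fa$. Then $1+\varepsilon A$ identifies $P_{i,\delta}$ locally with $P_i\oplus\varepsilon P_i$. So $x''=x'+Ax$ is a local cocycle, and it is Fontaine-Laffaille if $v\mid\ell$. Since $\theta+d(A\cup z)=x''\cup y$, we get $\inv_v\theta=0$.

At $q\in Q$ we have $x=dp$ locally, where $p=(g_0-1)^{-1}x(g_0)$ is the same for all $q$. The local cocycle $x'-\delta\cup p$ is a coboundary because $H^1(F_q,P_i)=0$. So $\theta$ is locally cohomologous to $\delta\cup(p\cup y-z)$, and $p\cup y-z$ is an unramified cocycle. Therefore
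$$\inv_q\theta=\langle t_q,\ p\cdot y(g_0)-z(\Frob_q)\rangle.$$

The local invariants add up to zero. By \eqref{comm}, this says that $B(x,y)=0$. As $y\in Y_i$ is arbitrary and $B$ is non-degenerate, $x=0$.
\end{proof}

(iii-6). Take the datum and the class $\delta$ of Proposition \ref{kill}, and let $R$ be given by Proposition \ref{deform}. The class $\delta_R-\delta$ is unramified at $Q$ and Fontaine-Laffaille above $\ell$. It is zero by Proposition \ref{vanish}. Hence, modulo $\varpi^2$, we have $a=1$ and $D\cong P_{0,\delta}|_{\Gal_K}$.

The representation \eqref{ribet} now defines a class in
$$H^1(K,P_{0,\delta})=H^1(F,P_{0,\delta})\oplus H^1(F,P_{1,\delta})$$
that is unramified outside $\mathcal T\cup Q$ and Fontaine-Laffaille above $\ell$. Its reduction modulo $\varepsilon$ is represented by $\varpi^{-j}b\bmod\varpi$. This cocycle is nonzero by the choice of $j$, and it vanishes at $g_0$. Since $g_0-1$ is invertible on $P$, it is not a coboundary. This contradicts Proposition \ref{kill}.

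So $\bar\rho_\lambda$ is irreducible for almost all $\lambda$, and Proposition \ref{res} completes the proof.\qed

\subsection{Proof of Corollary \ref{mc}}
By Theorem \ref{mt2}, for $\ell\gg0$ the group $\rho_\ell(\Gal_F)$ is a compact subgroup of $\GSp_4(\Q_\ell)$ whose semisimplified reduction contains a conjugate of $\Sp_4(\F_\ell)$. It is shown in \cite[$\mathsection3.3$]{Hu23a} that, for $\ell\gg0$, the closed commutator subgroup of such a group is hyperspecial maximal compact in $\Sp_4(\Q_\ell)$. That argument is group theoretic and does not involve the base field. The compact group $\Gamma_\ell^{\mathrm{sc}}$ contains this commutator subgroup, so the two are equal.\qed

\end{document}
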